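# Optimal Randomized Primal-Dual Algorithms for Doubly Partitioned Linear Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Large linear models are often trained with the data matrix partitioned by both examples and features, so that the basic operation is a product of one block with a vector. We determine, up to universal constants, how many such products are needed when the losses are smooth and the regularizer is strongly convex. The answer is an explicit function of the block norms times $\log(1/\epsilon)$, and it holds for every array of block norms in the ill-conditioned regime. The upper bound comes from a single-loop primal-dual method with variance reduction. It improves on the accelerated DSCOVR algorithms of Xiao, Yu, Lin and Chen and on later methods, in some cases by a polynomial factor. The lower bound applies to all randomized algorithms, with no linear-span assumption. For separable regularizers we also give matching bounds in the regime for which DSCOVR was designed, and we describe an asynchronous implementation.

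## 1. Introduction

We study the problem
$$\min_{w\in\mathbb R^d}\ \frac1m\sum_{i=1}^m f_i(X_iw)+g(w),\tag{1}$$
where machine $i$ holds the data matrix $X_i$. Each $f_i$ is convex with a $(1/\gamma_i)$-Lipschitz gradient, and $g$ is proper, closed and $\lambda$-strongly convex. Regularized empirical risk minimization with linear predictors is the standard example. The model $w$ is split into $n$ blocks $w_k$, which splits each $X_i$ into blocks $X_{ik}$. We call $g$ *separable* if $g(w)=\sum_k g_k(w_k)$.

Xiao et al. (2017) introduced the DSCOVR algorithms for separable $g$. Each iteration uses one block $X_{ik}$, so that machines can work on different parts of the model asynchronously. For $m\le n$ and $\gamma_i=\gamma$, their accelerated method reaches accuracy $\epsilon$ in
$$O\Big(\big(1+\sqrt{\kappa/m}\big)\log(2+\kappa/m)\log(1/\epsilon)\Big),\qquad \kappa=\frac{n\max_{i,k}\|X_{ik}\|^2}{\lambda\gamma},\tag{2}$$
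passes over the data. This bound is governed by the largest block, carries an extra logarithm, and has no matching lower bound. We address all three points.

Section 2 defines the complexity measure and states the results. Sections 3 and 4 present the algorithm and the lower bounds, and Section 5 treats distributed implementation. The main proofs are in the appendices.

## 2. The Framework and Main Results

Write (1) as a saddle-point problem with dual variables $\alpha_i$. Rescale by $x=\sqrt\lambda\,w$, $y_i=\sqrt{\gamma_i/m}\,\alpha_i$ and $A_{ik}=X_{ik}/\sqrt{m\lambda\gamma_i}$ to obtain
$$\min_x\max_y\ G(x)+\sum_{i,k}y_i^TA_{ik}x_k-\sum_iH_i(y_i).\tag{3}$$
Here $G(x)=g(x/\sqrt\lambda)$ and $H_i(y_i)=\frac1m f_i^*(\sqrt{m/\gamma_i}\,y_i)$ are 1-strongly convex. Let $z=(x,y)$, and let $z^\star$ be the saddle point. Then $\|z-z^\star\|^2$ is the weighted distance used by Xiao et al.

A *profile* is an array $L=(L_{ik})$ of nonnegative numbers. An instance has profile $L$ if $\|A_{ik}\|\le L_{ik}$ for all $i,k$. Let $E=\{(i,k):L_{ik}>0\}$. We assume that $E$ meets every row and column, and all sums over blocks are restricted to $E$.

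An algorithm knows $L$, $G$ and the $H_i$. It accesses $A$ only through *block products*, which multiply a vector of its choice by one $A_{ik}$ or one $A_{ik}^T$. Let $N_\epsilon(L)$ be the least expected number of block products with which a randomized algorithm can guarantee
$$\mathbb E\|z-z^\star\|^2\le\epsilon\|z^{(0)}-z^\star\|^2$$
on all instances with profile $L$, in all dimensions. Define $N^{\rm sep}_\epsilon(L)$ in the same way for separable $G$.

### 2.1 Summary of Main Results

Let $\ell_i=(\sum_kL_{ik}^2)^{1/2}$. Define $R_i$ and $C_k$ as the positive solutions of
$$R_i=\sum_k\min\big\{\ell_i,(R_iL_{ik}^2)^{1/3}\big\},\qquad C_k=\sum_i\min\big\{\ell_i,(C_kL_{ik}^2)^{1/3}\big\}.\tag{4}$$
They exist and are unique, because each right-hand side divided by its unknown decreases strictly from $\infty$ to $0$. Set
$$\Phi(L)=\sum_iR_i+\sum_kC_k .$$
Below, $\epsilon_0>0$ and all implied constants are universal.

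**Theorem 1.** *For every profile and every $\epsilon\le1/2$, we have $N_\epsilon(L)=O\big((|E|+\Phi(L))\log(1/\epsilon)\big)$. If $\Phi(L)\ge|E|$ and $\epsilon\le\epsilon_0$, then*
$$N_\epsilon(L)=\Theta\big(\Phi(L)\log(1/\epsilon)\big).$$

The next theorem covers the setting of Xiao et al. It allows different smoothness constants and different data norms on different machines.

**Theorem 2.** *Let $m\le n$ and $L_{ik}=a_i>0$, and put $\Phi_{\rm sep}=n\sum_i\min\{\|a\|,\sqrt n\,a_i\}$. If $\Phi_{\rm sep}\ge mn$ and $\epsilon\le\epsilon_0$, then*
$$N^{\rm sep}_\epsilon(L)=\Theta\big(\Phi_{\rm sep}\log(1/\epsilon)\big).$$

If all $L_{ik}$ equal $a$, then $\kappa=mna^2$, $\Phi\asymp mn\sqrt{\kappa/m}$ and $\Phi_{\rm sep}=mn\sqrt{\kappa/n}$. For $m\le n\le\kappa$, the optimal number of passes is therefore of order
$$\sqrt{\kappa/m}\,\log(1/\epsilon)\ \text{ for general }g,\qquad \sqrt{\kappa/n}\,\log(1/\epsilon)\ \text{ for separable }g.$$
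The second of these upper bounds also follows by applying the method of Zhang and Xiao (2017) to the columns. To our knowledge, both lower bounds are new.

For other profiles, write $\|b\|_{2/3}=(\sum_j|b_j|^{2/3})^{3/2}$. Keeping only one term of each minimum in (4) gives
$$\Phi(L)\le2\sum_{(i,k)\in E}\ell_i,\qquad \Phi(L)\le\Psi(L):=\sum_i\|L_{i:}\|_{2/3}+\sum_k\|L_{:k}\|_{2/3}.\tag{5}$$
By (5) and Hölder's inequality, $\Phi(L)$ is at most twice each earlier bound in Table 1. The last column shows a polynomial improvement for $m=n$, with $L_{ii}=n^{3/2}$ and all other entries equal to 1.

| Method | Block products | Example |
|---|---|---|
| Batch primal-dual (Chambolle and Pock, 2011) | $\lvert E\rvert\,\lVert L\rVert$ | $n^{7/2}$ |
| Accelerated DSCOVR, $m\le n$ | $mn^{3/2}\max L_{ik}$ | $n^4$ |
| Row sampling (Zhang and Xiao, 2017; Chambolle et al., 2018) | $n\sum_i\ell_i$ | $n^{7/2}$ |
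| Alacaoglu et al. (2022), scalar blocks | $\lvert E\rvert\max_i\ell_i$ | $n^{7/2}$ |
| Carmon et al. (2020), scalar blocks | $\big(\lvert E\rvert\max\{\sum_i\lVert L_{i:}\rVert_1^2,\sum_k\lVert L_{:k}\rVert_1^2\}\big)^{1/2}$ | $n^3$ |
| Diakonikolas (2024), one component per block | $\big(\sum L_{ik}^{1/2}\big)^2$ | $n^4$ |
| Algorithm 1 | $\Phi(L)$ | $n^{5/2}$ |

*Table 1. Leading terms expressed through the profile, with logarithms omitted. Carmon et al. state their bound over Euclidean balls, with the accuracy in place of the strong convexity constants.*

### 2.2 Related Work

Our algorithm combines several known devices. It keeps a table as in SAGA (Defazio et al., 2014) and DSCOVR-SAGA. It pulls the iterates toward stored points, following Allen-Zhu (2017), Zhou et al. (2019), and Alacaoglu and Malitsky (2022). Its primal correction resembles that of Alacaoglu et al. (2022), and it draws two independent samples per iteration, as does Diakonikolas (2024).

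The closest algorithmic work is by Nguyen et al. (2026), who treat smooth nonbilinear couplings through partial gradients. They divide a budget among stored evaluations, and our condition (7) is of the same type when no block is saturated. For dense couplings, their stated bound is $O(\ell_i\sqrt{m+n})$ evaluations of the whole of row $i$, up to a logarithm. Their lower bounds concern span algorithms and couplings on disjoint pairs of blocks. The saturation rule and the rates derived from (4) are what make our bound tight for every profile.

Finite-sum lower bounds (Woodworth and Srebro, 2016; Lan and Zhou, 2018; Han et al., 2021) treat data partitioned in one direction. We take the use of random rotations from Woodworth and Srebro, and the conditional invariance argument from matrix-vector lower bounds (Simchowitz, 2018; Braverman et al., 2020). Lemma 8 is a worst-case relative of the square-root rule in broadcast scheduling (Ammar and Wong, 1985).

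## 3. The Algorithm

The method is specified by row rates $\rho_i$ and block rates $1\le r_{ik}\le\rho_i$. Put $\rho=\sum_i\rho_i$. A block is *saturated* if $r_{ik}=\rho_i$, and $E^\circ$ denotes the set of unsaturated blocks.

A *sample from row $i$* is a random set $J$ of columns with $\Pr(k\in J)=r_{ik}/\rho_i$. We either include the columns independently or, when $\rho_i=\sum_kr_{ik}$, draw exactly one. In both cases, for any vectors $\zeta_k$,
$$\mathbb E\Big\|\sum_{k\in J}\frac{\rho_i}{r_{ik}}\zeta_k-\sum_k\zeta_k\Big\|^2\le\sum_{k:(i,k)\in E^\circ}\frac{\rho_i}{r_{ik}}\|\zeta_k\|^2.\tag{6}$$
We require
$$\sum_k\frac{L_{ik}^2}{r_{ik}^2}\le\frac18\quad\text{for all }i,\qquad \sum_{i:(i,k)\in E^\circ}\frac{L_{ik}^2}{r_{ik}^2}\le\frac18\quad\text{for all }k.\tag{7}$$

Let $b_{ik}=4L_{ik}^2/r_{ik}$. Let $c_{ik}=b_{ik}$ on $E^\circ$ and $c_{ik}=0$ elsewhere. There are two modes. The *global* mode allows any $G$ and sets $\omega_k=\rho$. The *local* mode needs separable $G$ and sets $\omega_k=\sum_ir_{ik}$. Define
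$$\mu_k=1-\frac1{\omega_k}\sum_ic_{ik},\qquad\eta_i=1-\frac1{\rho_i}\sum_kb_{ik}.$$
By (7), both lie in $[1/2,1]$.

**Algorithm 1.** Initialize the tables by $\bar x_{ik}=x_k^{(0)}$ and $\bar y_{ik}=y_i^{(0)}$. Maintain the sums $u_i=\sum_kA_{ik}\bar x_{ik}$ and $v_k=\sum_iA_{ik}^T\bar y_{ik}$. Repeat the following steps.

1. Draw $j$ with probability $\rho_j/\rho$, then two independent samples $J,J'$ from row $j$. Let $U=\{1,\dots,n\}$ in the global mode and $U=J'$ in the local mode.
2. Define the primal trial point
$$\hat x=\arg\min_\xi\Big\{G(\xi)+\sum_k\frac{\omega_k}2\Big\|\xi_k-x_k+\frac1{\omega_k}\Big(v_k+\sum_ic_{ik}(x_k-\bar x_{ik})\Big)\Big\|^2\Big\}.$$
3. Compute
$$\hat u=u_j+\sum_{k\in J}\frac{\rho_j}{r_{jk}}A_{jk}(\hat x_k-\bar x_{jk}),\qquad \hat y_j=\operatorname{prox}_{H_j/\rho_j}\Big(y_j+\frac1{\rho_j}\Big(\hat u-\sum_kb_{jk}(y_j-\bar y_{jk})\Big)\Big).$$
4. Set $y_j\leftarrow\hat y_j$ and $x_k\leftarrow\hat x_k$ for $k\in U$. Then, for $k\in J'$, set
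$$x_k\leftarrow x_k-\frac1{\mu_kr_{jk}}A_{jk}^T(\hat y_j-\bar y_{jk}).$$
5. Set $\bar x_{jk}\leftarrow\hat x_k$ for $k\in J$ and $\bar y_{jk}\leftarrow\hat y_j$ for $k\in J'$. Update $u_j$ and the $v_k$ from the products just computed.

In the global mode, Step 2 is one proximal mapping of $G$. In the local mode it decouples, and only the blocks in $J\cup J'$ are evaluated. An iteration uses $2\sum r_{ik}/\rho$ block products on average. Given $j$, the vector $\hat u$ is an unbiased estimate of $A_{j:}\hat x$.

**Theorem 3.** *If (7) holds, then in either mode*
$$\mathbb E\|z^{(t)}-z^\star\|^2\le3\Big(1-\frac1{4\rho}\Big)^t\|z^{(0)}-z^\star\|^2.$$
*Hence accuracy $\epsilon<1$ costs at most $2|E|+10\log(3/\epsilon)\sum r_{ik}$ block products in expectation.*

The proof is in Appendix A. We use three choices of rates.

- **Optimal rates.** Take independent sampling, $\rho_i=1+4\ell_i$, and
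$$r_{ik}=1+4\min\big\{\ell_i,(\max\{R_i,C_k\}L_{ik}^2)^{1/3}\big\}.$$
For an unsaturated block, $(R_iL_{ik}^2)^{1/3}$ is the corresponding term of $R_i$ in (4), and $L_{ik}^2/r_{ik}^2\le(R_iL_{ik}^2)^{1/3}/(16R_i)$. The same holds with $C_k$. So the unsaturated blocks contribute at most $1/16$ to each sum in (7). The saturated blocks of row $i$ contribute at most $\sum_kL_{ik}^2/(16\ell_i^2)=1/16$. Since $\sum r_{ik}\le|E|+4\Phi(L)$, this proves the upper bound in Theorem 1.

- **Separable $G$.** Exchanging $x$ and $y$ turns (3) into a problem of the same form with matrix $-A^T$. We may therefore sample columns in place of rows, which gives the bound $\Phi(L^T)$. In the setting of Theorem 2, give every column the rate $1+4\|a\|$ and take $r_{ik}=1+4\min\{\|a\|,\sqrt n\,a_i\}$. The first sum in (7) is then at most $\frac1{16}\sum_i(a_i^2/\|a\|^2+1/n)\le\frac18$, and the second is at most $\frac1{16}$. This proves the upper bound in Theorem 2.

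- **One block per sample.** Take $\rho_i=\sum_kr_{ik}$, with
$$r_{ik}=1+4\big(\max\{\|L_{i:}\|_{2/3},\|L_{:k}\|_{2/3}\}L_{ik}^2\big)^{1/3}.$$
Both sums in (7) are at most $1/16$, and $\rho\le|E|+4\Psi(L)$. Each iteration makes exactly two block products, as in DSCOVR. For a constant profile with $m\le n$, we obtain (2) without the factor $\log(2+\kappa/m)$.

## 4. Lower Bounds

**Theorem 4.** *There is a universal $c>0$ such that the following hold for all $\epsilon<1/16$.*

*(a) If $\Phi(L)\ge|E|$, then $N_\epsilon(L)\ge c\,\Phi(L)\log\frac1{16\epsilon}-|E|$.*

*(b) In the setting of Theorem 2, if $\Phi_{\rm sep}\ge mn$, then $N_\epsilon^{\rm sep}(L)\ge c\,\Phi_{\rm sep}\log\frac1{16\epsilon}-mn$.*

Together with Section 3, this proves Theorems 1 and 2. The proof is in Appendix B.

The hard instances are built on trees. The squared norm of the solution at a node is the probability that a certain random walk stops there. Some edges carry a random rotation stored in one block of $A$. To approximate the solution at a node, an algorithm must query the blocks on the path to that node in the right order. Its error is therefore bounded below in terms of the probability that a random word is not a subsequence of its queries.

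## 5. Asynchronous Distributed Implementation

Consider the local mode with one block per sample, so that $J=\{l\}$ and $J'=\{l'\}$. The server for column $k$ stores $x_k$, $v_k$ and $\sum_ic_{ik}\bar x_{ik}$, which determine $\hat x_k$. Worker $i$ stores $A_{i:}$, $y_i$, $u_i$ and its own table entries.

In one iteration, worker $j$ receives $\hat x_l$ and $\hat x_{l'}$. It returns $\hat x_l-\bar x_{jl}$ and $A_{jl'}^T(\hat y_j-\bar y_{jl'})$. For a constant profile, equal block lengths and $m\le n$, the total traffic is $O\big((m+\sqrt{m\kappa})\log(1/\epsilon)\big)$ vectors in $\mathbb R^d$. After initialization it is all point-to-point.

To preserve independent sampling, we use conflict-ordered execution in the spirit of Pan et al. (2016). The triples $(j,l,l')$ are generated from a shared seed. An iteration starts once all earlier iterations that share a row or column with it have finished.

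**Proposition 5.** *This execution produces the same iterates as Algorithm 1. Suppose each iteration takes at most one time unit and uses any given row or column with probability at most $\pi$. Then $T\ge2$ iterations finish in expected time $O(\pi T+\log T)$.*

*Proof.* Iterations with no common row or column touch disjoint data, so they commute. The finishing time is at most the length of the longest subsequence of iterations in which consecutive members conflict. A fresh triple conflicts with a given one with probability at most $3\pi$. So such a subsequence of length $s+1$ exists with probability at most $T\binom Ts(3\pi)^s$. This is at most $T2^{-s}$ for $s\ge6e\pi T$, and summing the tail proves the claim. ∎

For a constant profile with $m\le n$ we have $\pi\le2/m$, so $m$ workers give linear speedup.

## 6. Conclusions and Discussions

We have determined the number of block products needed for (1), for every profile with $\Phi(L)\ge|E|$. For separable regularizers we have done so when $m\le n$ and the profile is constant along rows.

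The separable case with an arbitrary profile remains open. Our upper bound $\min\{\Phi(L),\Phi(L^T)\}$ is not always tight there. Take the block-diagonal union of a $1\times n$ and an $n\times1$ profile, with all entries equal to $a\ge1$. Solving the two parts separately costs $O(na\log(1/\epsilon))$, while both values of $\Phi$ are at least $n^{3/2}a$.

Our hard instances have very large dimension, so they say nothing about methods whose cost depends on the dimension. Also, the scheduler of Section 5 may make a worker wait. We do not analyze the non-waiting scheduler used in the experiments of Xiao et al.

## Appendix A. Proof of Theorem 3

Replace $G$ by $G(\cdot+x^\star)+\langle A^Ty^\star,\cdot\rangle$ and $H_i$ by $H_i(\cdot+y_i^\star)-\langle A_{i:}x^\star,\cdot\rangle$. This only translates the iterates and tables, so we may assume $z^\star=0$. Then every subgradient $p$ of $G$ or $H_i$ at a point $\xi$ satisfies $\langle p,\xi\rangle\ge\|\xi\|^2$.

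Condition on the current state, which determines $\hat x$. Let $\mathbb E_i$ denote expectation given also $j=i$, and let a superscript $+$ mark values after the iteration. Define
$$\Delta_x=\sum_k\mu_k\|x_k\|^2+\sum_{i,k}\frac{c_{ik}}{r_{ik}}\|\bar x_{ik}\|^2,\qquad\Delta_y=\sum_i\eta_i\|y_i\|^2+\sum_{i,k}\frac{b_{ik}}{r_{ik}}\|\bar y_{ik}\|^2,$$
$$V_x=\sum_{i,k}c_{ik}\|\hat x_k-\bar x_{ik}\|^2,\qquad V_y=\sum_{i,k}b_{ik}\mathbb E_i\|\hat y_i-\bar y_{ik}\|^2,\qquad B=\sum_i\mathbb E_i\langle A_{i:}\hat x,\hat y_i\rangle,$$
$$D_x=2\|\hat x\|^2+\sum_k\mu_k\omega_k\|\hat x_k-x_k\|^2+\tfrac12V_x,\qquad D_y=\sum_i\mathbb E_i\big[2\|\hat y_i\|^2+\eta_i\rho_i\|\hat y_i-y_i\|^2\big]+\tfrac12V_y.$$

**Lemma 6.** *One iteration satisfies*
$$\rho(\mathbb E\Delta_x^+-\Delta_x)\le-D_x-\tfrac12V_x+\tfrac12V_y-2B,\tag{8}$$
$$\rho(\mathbb E\Delta_y^+-\Delta_y)\le-D_y-\tfrac12V_y+\tfrac12V_x+2B.\tag{9}$$

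*Proof.* By Step 2, the vector with blocks
$$\mu_k\omega_k(x_k-\hat x_k)+\sum_ic_{ik}(\bar x_{ik}-\hat x_k)-v_k$$
is a subgradient of $G$ at $\hat x$. Take its inner product with $2\hat x$ and use $2\langle\xi-\zeta,\zeta\rangle=\|\xi\|^2-\|\zeta\|^2-\|\xi-\zeta\|^2$. This gives
$$S:=\sum_k\mu_k\omega_k(\|\hat x_k\|^2-\|x_k\|^2)+\sum_{i,k}c_{ik}(\|\hat x_k\|^2-\|\bar x_{ik}\|^2)\le-D_x-\tfrac12V_x-2\langle v,\hat x\rangle.\tag{10}$$

We have $\Pr(k\in U)=\omega_k/\rho$. Each of the events $\{j=i,\,k\in J\}$ and $\{j=i,\,k\in J'\}$ has probability $r_{ik}/\rho$. Given $j=i$, the set $J'$ is independent of $\hat y_i$. Writing $\delta_{ik}=A_{ik}^T(\hat y_i-\bar y_{ik})$, we get
$$\rho(\mathbb E\Delta_x^+-\Delta_x)=S+\sum_{i,k}\mathbb E_i\Big[-2\langle\hat x_k,\delta_{ik}\rangle+\frac{\|\delta_{ik}\|^2}{\mu_kr_{ik}}\Big].$$
The inner products contribute $-2B+2\langle v,\hat x\rangle$. The squared norms contribute at most $\frac12V_y$, since $\mu_k\ge\frac12$. Combining with (10) proves (8).

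For the dual update with $j=i$, the vector
$$\eta_i\rho_i(y_i-\hat y_i)+\sum_kb_{ik}(\bar y_{ik}-\hat y_i)+\hat u$$
is a subgradient of $H_i$ at $\hat y_i$. The same identity gives
$$\begin{aligned}\rho(\mathbb E\Delta_y^+-\Delta_y)&=\sum_i\mathbb E_i\Big[\eta_i\rho_i(\|\hat y_i\|^2-\|y_i\|^2)+\sum_kb_{ik}(\|\hat y_i\|^2-\|\bar y_{ik}\|^2)\Big]\\&\le-D_y-\tfrac12V_y+2\sum_i\mathbb E_i\langle\hat u,\hat y_i\rangle.\end{aligned}$$
Let $y_i^\circ$ be the output of Step 3 when $\hat u$ is replaced by its mean $A_{i:}\hat x$. Proximal mappings are nonexpansive, so $\|\hat y_i-y_i^\circ\|\le\|\hat u-A_{i:}\hat x\|/\rho_i$. Since $y_i^\circ$ does not depend on $J$, inequality (6) yields
$$\mathbb E_i\langle\hat u-A_{i:}\hat x,\hat y_i\rangle=\mathbb E_i\langle\hat u-A_{i:}\hat x,\hat y_i-y_i^\circ\rangle\le\frac14\sum_kc_{ik}\|\hat x_k-\bar x_{ik}\|^2.$$
Summing over $i$ proves (9). ∎

We now prove Theorem 3. Let $\Delta=\Delta_x+\Delta_y$. Adding (8) and (9) gives $\rho(\mathbb E\Delta^+-\Delta)\le-D_x-D_y$.

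All rates are at least 1, and $\sum_ic_{ik}/r_{ik}\le\frac12$ by (7). Applying $\|\xi\|^2\le2\|\hat x_k\|^2+2\|\hat x_k-\xi\|^2$ to each term of $\Delta_x$ gives
$$\Delta_x\le3\|\hat x\|^2+2\sum_k\mu_k\omega_k\|\hat x_k-x_k\|^2+2V_x\le4D_x.$$
In the same way $\Delta_y\le4D_y$. Thus $\mathbb E\Delta^+\le(1-\frac1{4\rho})\Delta$.

The rate follows because $\Delta\ge\frac12\|z\|^2$ always and $\Delta\le\frac32\|z^{(0)}\|^2$ initially. For the cost, initialization takes $2|E|$ products, and $\lceil4\rho\log(3/\epsilon)\rceil\le5\rho\log(3/\epsilon)$ iterations suffice. ∎

## Appendix B. Proof of Theorem 4

### B.1 Instances from random walks

Consider a finite rooted forest whose nodes alternate between primal and dual along each path. It carries the following data.

- Each dual node belongs to a row. Each primal node $\nu$ has a *shape*, which is a unit vector $h^\nu\in\mathbb R_+^n$.
- An edge between a dual node of row $i$ and a primal node $\nu$ *uses* a set $\mathcal B\subseteq E$ of blocks in row $i$. Its capacity is $\operatorname{cap}=\sum_{(i,k)\in\mathcal B}L_{ik}h_k^\nu$.
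- Some edges are *hidden*. A hidden edge uses a single block, called its *letter*.
- Each node has a *duration* $\tau_\nu\in(0,16]$. Each non-leaf node has a positive probability distribution $P(\cdot\mid\nu)$ on its children, and there is a positive probability distribution on the roots.

The forest is *admissible* if it satisfies two conditions.

**(T1)** The edges from a node to distinct children use disjoint sets of blocks.

**(T2)** Every edge from a parent $\nu$ to a child $\nu'$ has $P(\nu'\mid\nu)\le4\tau_\nu\tau_{\nu'}\operatorname{cap}^2$.

We will also refer to a third condition.

**(T3)** For every edge at a primal node $\nu$, the vector $(L_{ik}\mathbf 1[(i,k)\in\mathcal B])_k$ is a multiple of $h^\nu$.

Let $K=272$. A walk starts at a random root. At a non-leaf node $\nu$ it stops with probability $\theta_\nu=K\tau_\nu/(1+K\tau_\nu)$, and otherwise it moves to a child drawn from $P(\cdot\mid\nu)$. At a leaf it stops, so $\theta_\nu=1$ there. Its *word* is the sequence of letters that it crosses. We write $\preceq$ for "is a subsequence of".

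**Lemma 7.** *Fix an admissible forest, an integer $N\ge1$ and $\delta>0$. There is a random instance with profile $L$, $z^{(0)}=0$ and $\|z^\star\|=1$ on which every algorithm making at most $N/2$ block products in expectation has*
$$\mathbb E\|z-z^\star\|^2\ge\frac12\min_{\sigma\in E^N}\Pr(\text{word}\not\preceq\sigma)-\delta.$$
*Under (T3), $G$ can be taken separable.*

*Proof.* **Construction.** Let $q_\nu$ be the probability that the walk visits $\nu$, and let $p_\nu=\theta_\nu q_\nu$ be the probability that it stops there. Then $\sum p_\nu=1$ and
$$q_\nu=p_\nu+\sum_{\nu'\text{ child of }\nu}q_{\nu'}.\tag{11}$$
For an edge from $\nu$ to its child $\nu'$, put $\chi_{\nu'}=q_{\nu'}/\sqrt{p_\nu p_{\nu'}}$. Since $1/\theta_{\nu'}\le17/\tau_{\nu'}$, condition (T2) gives
$$\chi_{\nu'}^2=\frac{(1-\theta_\nu)P(\nu'\mid\nu)}{\theta_\nu\theta_{\nu'}}\le\frac{17P(\nu'\mid\nu)}{K\tau_\nu\tau_{\nu'}}\le\frac{\operatorname{cap}^2}4.$$

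Fix a large dimension $D$. Give each dual node of row $i$ its own coordinates $z_\nu\in\mathbb R^D$ inside $y_i$. Give each primal node its own coordinates $x_{\nu,k}\in\mathbb R^D$ inside every $x_k$. Let $W$ be the subspace of those $x$ for which $x_{\nu,k}=h_k^\nu z_\nu$ for some vectors $z_\nu$. This parametrization of $W$ is isometric.

For hidden edges, let the $Q_{\nu'}$ be independent uniformly random $D\times D$ orthogonal matrices. For the other edges, let $Q_{\nu'}=I$. For each edge and each block $(i,k)$ that it uses, add to $y^TAx$ the term
$$\pm\frac{\chi_{\nu'}}{\operatorname{cap}}L_{ik}\langle\zeta',Q_{\nu'}\zeta\rangle.$$
Here $\zeta$ and $\zeta'$ are the coordinates of the parent and the child within the blocks $x_k$ and $y_i$. The sign is $+$ if the parent is primal and $-$ otherwise.

By (T1), the terms of $A_{ik}$ with a primal parent act on disjoint coordinates, and so do those with a dual parent. Each of these two parts has norm at most $L_{ik}/2$. Hence $\|A_{ik}\|\le L_{ik}$.

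Fix a unit vector $\xi\in\mathbb R^D$. Define $\beta=(\beta_x,\beta_y)$, with $\beta_x\in W$, by $\beta_\nu=(q_\nu/\sqrt{p_\nu})\,\xi$ at roots and $\beta_\nu=0$ elsewhere. Let $G(x)=\frac12\|x\|^2-\langle\beta_x,x\rangle$ on $W$ and $+\infty$ off $W$. Let $\sum_iH_i(y_i)=\frac12\|y\|^2-\langle\beta_y,y\rangle$. Under (T3) the range of $A^T$ lies in $W$, so we can drop the constraint without changing the saddle point, and $G$ becomes separable.

The optimality conditions are
$$z_\nu-\chi_\nu Q_\nu z_{\operatorname{parent}(\nu)}+\sum_{\nu'\text{ child of }\nu}\chi_{\nu'}Q_{\nu'}^Tz_{\nu'}=\beta_\nu,$$
with the parent term absent at roots. Put $\xi_\nu=\xi$ at roots and $\xi_\nu=Q_\nu\xi_{\operatorname{parent}(\nu)}$ elsewhere. By (11), the solution is $z_\nu^\star=\sqrt{p_\nu}\,\xi_\nu$. In particular, $\|z^\star\|=1$.

**What the queries reveal.** Stop the algorithm after $N$ products, padding with zero queries if it finishes earlier. Let $\sigma\in E^N$ be its sequence of blocks. Let $\mathcal G$ be the event that it has finished by then. By Markov's inequality, $\Pr(\mathcal G)\ge1/2$.

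A product with block $e$ is determined by one product with $Q$ or $Q^T$ for each hidden edge with letter $e$. We reveal all of these. Let $\mathcal F_s$ be generated by the algorithm's random seed and the first $s$ answers.

Fix a node $\nu$. Let the hidden edges on its path have matrices $Q_1,\dots,Q_T$ and letters $e_1,\dots,e_T$. Put $\xi_0=\xi$ and $\xi_t=Q_t\xi_{t-1}$, so that $\xi_T=\xi_\nu$. Let $s_0=0$. Let $s_t$ be the first position after $s_{t-1}$ at which $\sigma$ has the letter $e_t$, or $N+1$ if there is none. Each query is determined by the earlier answers, so $s_t-1$ is a stopping time.

We claim that for $t\ge1$, every $\mathcal F_{s_t-1}$-measurable subspace $\mathcal V\subseteq\mathbb R^D$ of dimension at most $N$ satisfies
$$\mathbb E\|\Pi_{\mathcal V}\xi_t\|^2\le\frac{t(N+1)}{D-N},\tag{12}$$
where $\Pi$ denotes orthogonal projection.

Let $\mathcal K$ be spanned by the inputs to $Q_t$ and the outputs of $Q_t^T$ in the first $s_t-1$ queries. Condition on $\mathcal F_{s_t-1}$ and on all matrices other than $Q_t$. This fixes $\mathcal V$, $\xi_{t-1}$, and the action of $Q_t$ on $\mathcal K$. By orthogonal invariance, applied one query at a time, $Q_t$ restricts to a uniformly random isometry from $\mathcal K^\perp$ onto $(Q_t\mathcal K)^\perp$. Hence
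$$\mathbb E\|\Pi_{\mathcal V}\xi_t\|^2\le\mathbb E\|\Pi_{\mathcal K}\xi_{t-1}\|^2+\frac N{D-N}.$$

For $t=1$ we have $\mathcal K=\{0\}$. For $t\ge2$, all queries contributing to $\mathcal K$ occur at positions at most $s_{t-1}$. So $\mathcal K$ is an $\mathcal F_{s_{t-1}-1}$-measurable subspace $\mathcal K_0$, extended by at most one output of $Q_t^T$ at position $s_{t-1}$. Given $\mathcal F_{s_{t-1}-1}$ and the other matrices, any new direction is uniform in $\mathcal K_0^\perp$. It therefore adds at most $1/(D-N)$ to the expectation. Applying the induction hypothesis to $\mathcal K_0$ proves (12).

**The error.** We may project the output $x$ onto $W$, since this does not increase the error. Let $\mathcal E_\nu$ be the event that $\mathcal G$ holds and $e_1\cdots e_T\not\preceq\sigma$. It is empty if $T=0$, and otherwise it forces $s_T-1=N$. Let $\mathcal V$ be the span of the output component $z_\nu$ on $\mathcal E_\nu$, and $\{0\}$ otherwise. Then (12) applies to $\mathcal V$, and
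$$\|z_\nu-z_\nu^\star\|^2\ge p_\nu\big(\mathbf 1[\mathcal E_\nu]-\|\Pi_{\mathcal V}\xi_\nu\|^2\big).$$
On $\mathcal G$, the sum $\sum_\nu p_\nu\mathbf 1[\mathcal E_\nu]$ equals $\Pr(\text{word}\not\preceq\sigma)$ for the realized $\sigma$. Summing over $\nu$, taking expectations and choosing $D$ large proves the lemma. ∎

### B.2 Subsequences of a query sequence

**Lemma 8.** *Let $P$ be a distribution on a finite alphabet $\Sigma$, and put $Z=\sum_e\sqrt{P_e}$. Let $\sigma\in\Sigma^N$. For an infinite word with i.i.d. letters drawn from $P$, the longest prefix that is a subsequence of $\sigma$ has expected length at most $2(N+|\Sigma|)/Z^2$.*

*Proof.* Let $\psi(s)$ be this expectation for the part of $\sigma$ after position $s$. It is nonincreasing, and $\psi(N)=0$. Let $\operatorname{nx}_e(s)$ be the first position after $s$ that holds $e$, or $N$ if there is none. Conditioning on the first letter gives
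$$\sum_eP_e\big(\psi(s)-\psi(\operatorname{nx}_e(s))\big)\le1.$$
Multiply by $\psi(s)-\psi(s+1)\ge0$ and sum over $0\le s<N$. The right side becomes $\psi(0)$.

If $e$ occurs $N_e$ times, the range of $s$ splits into at most $N_e+1$ intervals $[s',s'')$ on which $\operatorname{nx}_e=s''$. On each of them,
$$\sum_{s'\le s<s''}\big(\psi(s)-\psi(s+1)\big)\big(\psi(s)-\psi(s'')\big)\ge\tfrac12\big(\psi(s')-\psi(s'')\big)^2.$$
The Cauchy–Schwarz inequality now gives
$$\frac{\psi(0)^2}2\sum_e\frac{P_e}{N_e+1}\le\psi(0).$$
A second application gives $Z^2\le(N+|\Sigma|)\sum_eP_e/(N_e+1)$, which completes the proof. ∎

A *scheme* is an infinite admissible tree grown in rounds, with two properties for the walk that never stops.

- Each round crosses exactly one hidden edge, and the letters of successive rounds are i.i.d. with some law $P$ on an alphabet $\Sigma\subseteq E$.
- The nodes of each round have expected total duration at most $\bar\tau$. A round includes its starting node but not its final one.

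The *cost* of the scheme is $Z^2/\bar\tau$, with $Z$ as in Lemma 8.

**Proposition 9.** *Suppose there are schemes with disjoint alphabets and total cost $\Gamma$. Then*
$$N_\epsilon(L)\ge\frac\Gamma{40K}\log\frac1{16\epsilon}-|E|.$$
*If the schemes satisfy (T3), the same bound holds for $N_\epsilon^{\rm sep}(L)$.*

*Proof.* Let an algorithm achieve accuracy $\epsilon$ with at most $N'$ expected products, and put $N=\lfloor2N'\rfloor+1$. Cut each scheme after $5(N+|E|)$ rounds. Choose the root of scheme $r$, of cost $\Gamma_r$, with probability $\Gamma_r/\Gamma$.

Fix $\sigma\in E^N$. Let $M_r$ be $|\Sigma_r|$ plus the number of positions of $\sigma$ holding a letter of $\Sigma_r$. Then $\sum_rM_r\le N+|E|$. Since $1\le Z_r^2\le|\Sigma_r|$, the integer $T_r=\lceil4M_r/Z_r^2\rceil$ satisfies $T_r\le5M_r/Z_r^2\le5(N+|E|)$.

Consider the first $T_r$ rounds of scheme $r$. By Lemma 8 and Markov's inequality, their letters fail to be a subsequence of $\sigma$ with probability at least $1/2$. Their total duration is at most $4T_r\bar\tau_r\le20M_r/\Gamma_r$ with probability at least $3/4$. On a path with both properties, the stopped walk completes these rounds with probability
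$$\prod_\nu(1+K\tau_\nu)^{-1}\ge e^{-20KM_r/\Gamma_r}.$$
Jensen's inequality gives
$$\Pr(\text{word}\not\preceq\sigma)\ge\frac14\sum_r\frac{\Gamma_r}\Gamma e^{-20KM_r/\Gamma_r}\ge\frac14e^{-20K(N+|E|)/\Gamma}.$$
Lemma 7 with small $\delta$ yields $\epsilon\ge\frac1{16}e^{-20K(N+|E|)/\Gamma}$. Rearranging and using $N\le2N'+1$ proves the claim. ∎

### B.3 Proof of part (a)

Call a row or column of $E$ a *line*, and let $\Lambda$ be its value $R_i$ or $C_k$. For a block $e=(i,k)$ of the line, put $w_e=\min\{\ell_i,(\Lambda L_e^2)^{1/3}\}$. By (4), $\sum_ew_e=\Lambda$.

Keep either all rows or all columns, whichever have total value at least $\Phi/2$. Discard the lines whose value is less than a quarter of their number of blocks. Since $\Phi\ge|E|$, the remaining lines have total value at least $\Phi/4$. In each of them let $\Sigma=\{e:w_e\ge1/8\}$, so that $\Lambda':=\sum_\Sigma w_e\ge\Lambda/2$.

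For $e=(i,k)\in\Sigma$, define
$$P_e=\frac{w_e^2}{\sum_\Sigma w_{e'}^2},\qquad\tau_0=\frac{\Lambda'}{\sum_\Sigma w_{e'}^2}\le8,\qquad\tau_e=\tau_0+\frac1{w_e}\le16,$$
and the shape
$$h^e_{k'}=\Big(\frac12\mathbf 1[k'=k]+\frac{L_{ik'}^2}{2\ell_i^2}\Big)^{1/2}.$$

The root has duration $\tau_0$. If the line is a row, the root is a dual node of that row. If the line is column $k$, the root is a primal node whose shape is the $k$th unit vector.

A round first crosses a hidden edge whose letter $e=(i,k)$ is drawn from $P$. It then crosses a non-hidden edge that uses all blocks of row $i$. Both new nodes have duration $\tau_e$. The dual one belongs to row $i$, and the primal one has shape $h^e$.

Condition (T1) is immediate. For rows and columns alike, the primal end of the hidden edge has a shape whose $k$th entry is at least $1/\sqrt2$, so this edge has capacity at least $L_e/\sqrt2$. The second edge has capacity at least $\ell_i/\sqrt2$. Every duration is at least $\tau_0$, so (T2) follows from
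$$\frac{P_e}{\tau_0\tau_e}\le\frac{w_e^3}{\Lambda'}\le2L_e^2,\qquad\frac1{\tau_e^2}\le w_e^2\le\ell_i^2.$$

Since $\sum_eP_e\tau_e=2\tau_0$, we can take $\bar\tau=4\tau_0$. Also $Z^2=\Lambda'\tau_0$, so the cost is $\Lambda'/4$. The alphabets are disjoint and $\Gamma\ge\Phi/32$. Proposition 9 proves (a). ∎

The constraint $x\in W$ is not essential. Replacing it by the penalty $\frac M2\operatorname{dist}(x,W)^2$ moves the saddle point by at most $\|A\|/(2\sqrt M)$. So (a) also holds for finite quadratic regularizers.

### B.4 Proof of part (b)

Put $w_i=\min\{\|a\|,\sqrt n\,a_i\}$, and keep the rows with $w_i\ge1/2$. Since $\Phi_{\rm sep}\ge mn$, these rows satisfy $n\sum w_i\ge\Phi_{\rm sep}/2$. Let $I=\{i':na_{i'}^2\ge\|a\|^2/2\}$. Since $m\le n$, we have $\sum_{i'\in I}a_{i'}^2\ge\|a\|^2/2$.

In the scheme for row $i$, every node has duration $1/w_i$. A round starts at a dual node of row $i$ and crosses four edges.

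1. A hidden edge with letter $(i,k)$, where $k$ is uniform, leads to a primal node whose shape is the $k$th unit vector.
2. An edge using block $(i',k)$, where $i'\in I$ has probability proportional to $a_{i'}^2$, leads to a dual node of row $i'$.
3. An edge using all of row $i'$ leads to a primal node of shape $n^{-1/2}(1,\dots,1)$.
4. An edge using all of row $i$ leads to a dual node of row $i$.

Conditions (T1) and (T3) hold by construction. The four capacities are $a_i$, $a_{i'}$, $\sqrt n\,a_{i'}$ and $\sqrt n\,a_i$. Condition (T2) follows, edge by edge, from
$$\frac{w_i^2}n\le a_i^2,\qquad\frac{2a_{i'}^2w_i^2}{\|a\|^2}\le2a_{i'}^2,\qquad w_i^2\le2na_{i'}^2,\qquad w_i^2\le na_i^2.$$
Here $Z^2=n$ and $\bar\tau=4/w_i$, so the cost is $nw_i/4$. The alphabets are distinct rows, and $\Gamma\ge\Phi_{\rm sep}/8$. Proposition 9 proves (b). ∎
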